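\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kser}{\textsf{$k$-Server}\xspace}
\newcommand{\ksertw}{\textsf{$k$-ServerTW}\xspace}
\newcommand{\Phase}{\textsc{Phase}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\OPT}{\mathsf{OPT}_{\mathsf{TW}}}

\title{A Black-Box Reduction from $k$-Server with Time-Windows\\ to $k$-Server}
\author{Claude}
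\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the $k$-server problem with time-windows, a request may be served at any
  time between its arrival and its deadline. Gupta, Kumar, and Panigrahi (FOCS
  2021) gave a $\operatorname{poly}\log(n\Delta)$-competitive randomized
  algorithm for $n$-point metrics of aspect ratio $\Delta$, based on a new
  covering linear program.

  We give a short combinatorial proof of their theorem. We show that any
  $c$-competitive algorithm for the ordinary $k$-server problem yields an
  $O(c\log^2(n\Delta))$-competitive algorithm for time-windows on the same
  metric. With the algorithm of Bubeck et al.\ (STOC 2018), the ratio is
  $O(\log^2 k\,\log n\,\log^2(n\Delta))$. The reduction is a single recursive
  procedure, and it uses no linear program, tree embedding, or rounding.
\end{abstract}

\section{Introduction}
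\label{sec:intro}

In the \kser problem of Manasse, McGeoch, and Sleator~\cite{MMS90}, an online
algorithm moves $k$ servers in a metric space. It must bring a server to each
request as the request appears, and it pays the total distance traveled. In
\emph{$k$-server with time-windows} (\ksertw), a request $r$ arrives at time
$b_r$ and announces a deadline $e_r\ge b_r$. Some server must visit its location
during $[b_r,e_r]$. An algorithm can now save by serving many requests in one
trip, and so it must decide when to move as well as which server to move.

Poly-logarithmic competitive ratios for \kser have been known since the work of
Bansal, Buchbinder, M\k{a}dry, and Naor~\cite{BBMN15}. For \ksertw, the first
bound was $O(k\operatorname{poly}\log n)$~\cite{AGGP17}. Gupta, Kumar, and
Panigrahi~\cite{GKP21} removed the factor $k$. Since the existing \kser
techniques did not appear to accommodate windows, they designed a new \kser
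algorithm, with a local linear program at each node of a tree, and then extended
its primal-dual analysis using charging forests. Must one open up a \kser
algorithm in order to handle windows? We show that one need not, and obtain the
main theorem of~\cite{GKP21} with an explicit ratio.\footnote{For $k=1$, read
$\log k$ as $1$.}

\begin{theorem}[Randomized Algorithm]
  \label{thm:main}
  On every $n$-point metric space of aspect ratio $\Delta$, \ksertw has a
  randomized algorithm with competitive ratio
  $O(\log^2 k\,\log n\,\log^2(n\Delta))$, which is
  $\operatorname{poly}\log(n\Delta)$ as we may assume $k<n$.
\end{theorem}

Our technical result is the following reduction.

\begin{theorem}[Reduction]
  \label{thm:reduction}
  Fix $k$ and an $n$-point metric space of aspect ratio $\Delta$. If \kser has a
  $c$-competitive randomized algorithm $\cA$ on this space, then \ksertw has an
  $O(c\log^2(n\Delta))$-competitive randomized algorithm on it. The new
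  algorithm is deterministic if $\cA$ is.
\end{theorem}

Theorem~\ref{thm:main} follows by taking $\cA$ from the next theorem. It is the
only result that we use without proof. It predates~\cite{GKP21} and concerns
only requests that must be served immediately.

\begin{theorem}[Bubeck, Cohen, Lee, Lee, and M\k{a}dry~\cite{BCLLM18}]
  \label{thm:bcllm}
  On every $n$-point metric space, \kser has an
  $O(\log^2 k\,\log n)$-competitive randomized algorithm against an oblivious
  adversary.
\end{theorem}

\subsection{Our Techniques}

Our servers follow $\cA$, which runs on a sequence $\sigma$ that we build online.
We serve a request either by \emph{feeding} its location to $\cA$, or by an
\emph{excursion}, after which the servers return to where they were. The
excursions must be paid for by the cost of $\cA$, and the optimal cost of
$\sigma$ must stay close to the optimal cost with windows. Feeding every request
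at its deadline fails the second requirement, because the optimum may serve many
requests in one early trip while their deadlines are far apart.

\begin{enumerate}
\item We divide time into nested \emph{phases} with $O(\log(n\Delta))$ levels. A
  phase of level $\ell$ has a budget proportional to $2^\ell$. It spends this
  budget on an excursion to the most urgent requests, and then runs two phases
  of level $\ell-1$.

\item The phase sets an \emph{alarm} for the first deadline that it could not
  afford. If the alarm rings, the phase feeds $\cA$ that request together with
  those of the excursion, although the latter are already served. This forces
  $\cA$ to spend the budget, and the phase ends. If the alarm does not ring, the
  two subphases account for the budget.

\item A request fed by a subphase is due before the parent's alarm, so it must
  have arrived after the parent began. Hence the optimum served it during the
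  parent phase, and can revisit it by retracing its steps. Each step is retraced
  $O(1)$ times per level.
\end{enumerate}

Randomization raises two issues. First, $\sigma$ must not depend on the coins of
$\cA$, so we apply budgets to \emph{expected} costs. Second, an expected cost can
be arbitrarily small, which seems to call for infinitely many levels. We stop the
recursion using the work function. A request that leaves the work function
unchanged can be fed at no cost to the optimum, and there are few other requests.

\subsection{Roadmap}

In \S\ref{sec:prelim} we fix the model and prove two facts about ordinary \kser.
The algorithm is in \S\ref{sec:algo} and its analysis is in
\S\ref{sec:analysis}. Some consequences and questions appear in
\S\ref{sec:closing}.

\subsection{Related Work}

Azar, Ganesh, Ge, and Panigrahi~\cite{AGGP17} introduced online service with
delay. The idea of spending a budget on the most urgent pending requests is
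central there and in~\cite{GKP21}. Our phases are closest to the levels used by
Azar and Touitou~\cite{AT20} for network design and by Touitou~\cite{Tou23} for a
single server. From these works we take the doubling budgets, and the observation
that a missed request reaching its deadline justifies the earlier service. They
charge that service to the optimum. We replay it to $\cA$ and charge it to $\cA$.

On uniform metrics, a reduction to classical paging appears already
in~\cite{AGGP17}. On weighted stars, the $O(\log k\log n)$ bound of~\cite{GKP20}
was recently improved to $O(\log k)$ by Born, Disser, and Thelen~\cite{BDT26} and
by Naor and Tsachor~\cite{NT26}. The former draw budgets for early service from
a mirror descent algorithm. The latter separate the cache trajectory from the
temporary loads, much as we separate $\cA$ from the excursions. We know of no
earlier reduction from \ksertw to \kser on general metrics.

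Lemma~\ref{lem:count} below is a weak form of the extended-cost bound of
Koutsoupias and Papadimitriou~\cite{KP95}, and our proof specializes their
quasiconvexity and duality lemmas. Coester and Cosson~\cite{CC26} eliminate tiny
probabilities from \kser algorithms on hierarchically separated trees (HSTs) by a
different method.

\section{Two Facts about \texorpdfstring{\kser}{k-Server}}
\label{sec:prelim}

As in~\cite{GKP21}, movement is instantaneous, the adversary is oblivious, and
competitiveness allows an additive constant independent of the requests. We write
$\OPT$ for the optimal cost of the \ksertw instance, and $\opt(\sigma)$ for the
optimal cost of an ordinary request sequence $\sigma$, both from the given
initial positions. We make three assumptions without loss of generality.
\begin{itemize}
\item $k<n$. Otherwise we park a server at every point.
\item Arrival times and deadlines are positive and all distinct. Ties can be
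  broken online by placing arrivals before deadlines, and this does not increase
  $\OPT$.
\item Distances $d(x,y)$ between distinct points are integers in $[1,\Delta]$.
  Indeed, scale the smallest distance to $1$ and round all distances up. The
  result is a metric within a factor $2$ of the original, so only constants
  change.
\end{itemize}
A \emph{configuration} is a multiset of $k$ points. We write $X-x+y$ for the
configuration $X$ with one copy of $x$ replaced by $y$.

\subsection{Visiting a Set in a Fixed Order}

\begin{defn}[Reach]
  For a configuration $X$ and a set $S$ of points, $\reach(X,S)$ is the least
  total length of $k$ walks, one starting at each element of $X$, that together
  visit $S$. For a set of requests we use its set of locations. Note that
  $\reach(X,S)\le n\Delta$.
\end{defn}

We will feed sets of points to $\cA$, so we need an order that is good wherever
the optimum keeps its servers. The usual traversal of a minimum spanning tree
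works.

\begin{lemma}[Good Order]
  \label{lem:order}
  Every set $S$ of points has an ordering with the following property. From any
  configuration $X$, the servers can visit $S$ in this order and return to $X$ at
  cost at most $4\,\reach(X,S)$.
\end{lemma}

\begin{proof}
  Assume $S\ne\emptyset$. Root a minimum spanning tree $T$ of $S$, and order $S$
  by a depth-first preorder of $T$. Given $X$, let $W_1,\dots,W_k$ be walks
  attaining $\reach(X,S)$. Assign each point of $S$ to one walk that visits it,
  and let $S_i$ be the set assigned to $W_i$. For each nonempty $S_i$, let $v_i$
  be its first point in the preorder. Let $D$ be the set of edges of $T$ that join
  some $v_i$ to its parent.

  Shortcutting $W_i$ gives a path on $S_i$ of length at most $|W_i|$. These paths
  together with $D$ connect $S$, because each set $S_i$ not containing the root
  is joined by $D$ to a set with an earlier first point. Since $T$ is minimum,
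  $d(T)\le\sum_i|W_i|+d(D)$. Thus $d(T\setminus D)\le\reach(X,S)$.

  The components of $T\setminus D$ are rooted at the points $v_i$. Server $i$
  goes to $v_i$, which costs at most $|W_i|$, traverses that component in
  depth-first order, and returns via $v_i$. Interleaving these traversals visits
  $S$ in preorder. The cost is at most
  $2\sum_i|W_i|+2\,d(T\setminus D)\le4\,\reach(X,S)$.
\end{proof}

\subsection{Free Requests}

The \emph{work function} $w_\sigma(X)$ is the least cost of serving $\sigma$ and
ending in configuration $X$. Thus $\opt(\sigma)=\min_X w_\sigma(X)$. Appending a
request $x$ cannot decrease the work function. Since the server that serves $x$
goes on to some final position $y$, we have
\begin{equation}
  \label{eq:wf}
  w_{\sigma x}(Y)=\min_{y\in Y}\big\{w_\sigma(Y-y+x)+d(x,y)\big\}.
\end{equation}

\begin{defn}[Free Points]
  A point $x$ is \emph{free} after $\sigma$ if $w_{\sigma x}=w_\sigma$. A request
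  in a sequence is free if its point is free after the preceding requests.
\end{defn}

By~\eqref{eq:wf}, $w_{\sigma x}$ depends only on $w_\sigma$ and $x$. Hence
\emph{deleting free requests from $\sigma$ does not change $\opt(\sigma)$}.

\begin{lemma}[Few Non-Free Requests]
  \label{lem:count}
  A sequence $\sigma$ has at most $n\,(\opt(\sigma)+k\Delta)$ non-free requests.
\end{lemma}

\begin{proof}
  We first prove an exchange property for any work function $w=w_\rho$. For
  configurations $X,Y$ and any $x\in X$, there is a $y\in Y$ with
  \begin{equation}
    \label{eq:exchange}
    w(X-x+y)+w(Y-y+x)\le w(X)+w(Y).
  \end{equation}
  In a cheapest schedule, each server moves directly from its initial position,
  through its requests, to its final position. So $w(X)$ is the least weight of a
  perfect matching in the following bipartite graph. The initial positions and
  the requests are on the left, the requests and the elements of $X$ are on the
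  right, and each left vertex is joined to every later right vertex by an edge
  weighted by their distance. Take optimal matchings for $X$ and for $Y$,
  treating their $2k$ final positions as distinct vertices. In the union, the
  final positions have degree one and all other vertices have degree two. The
  alternating path that starts at $x$ therefore ends at a final position. It has
  even length, so this position is some $y\in Y$. Swapping the two matchings
  along the path proves~\eqref{eq:exchange}.

  Now fix a point $x$, and define
  \[
    f_\rho(X):=w_\rho(X)-\sum_{z\in X}d(x,z),
    \qquad \phi(\rho):=\min_X f_\rho(X).
  \]
  As $\rho$ runs through the prefixes of $\sigma$, the integer $\phi(\rho)$ is
  non-decreasing and stays in $[-k\Delta,\opt(\sigma)]$. It suffices to show that
  each non-free request at $x$ increases it, and then to sum over the $n$ points.

  Suppose that $\phi(\rho x)=\phi(\rho)$. By~\eqref{eq:wf},
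  $f_{\rho x}(Y)=\min_{y\in Y}f_\rho(Y-y+x)$, so $f_\rho$ has a minimizer $X$
  that contains $x$. Take any $Y$, and let $y\in Y$ be as
  in~\eqref{eq:exchange}. The inequality $f_\rho(X-x+y)\ge f_\rho(X)$ says that
  $w(X-x+y)\ge w(X)+d(x,y)$. Substituting this into~\eqref{eq:exchange} gives
  $w(Y-y+x)+d(x,y)\le w(Y)$, and hence $w_{\rho x}(Y)\le w_\rho(Y)$. So $x$ is
  free after $\rho$.
\end{proof}

\section{Algorithm for \texorpdfstring{\ksertw}{k-ServerTW}}
\label{sec:algo}

Let $\cA$ have expected cost at most $c\cdot\opt(\sigma)+a$ on every sequence
$\sigma$, where $c\ge1$. We run $\cA$ on a sequence $\sigma$ that is initially
empty, and keep our servers in its configuration. We use two operations.
\begin{itemize}
\item To \emph{feed} a request, append its location to $\sigma$ and copy the
  moves of $\cA$. To feed a \emph{batch} of requests, append their locations in
  the order given by Lemma~\ref{lem:order}.
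\item To make an \emph{excursion} to a set $S$ of requests from configuration
  $X$, visit their locations and return to $X$ as in Lemma~\ref{lem:order}. This
  costs at most $4\,\reach(X,S)$ and does not affect $\cA$.
\end{itemize}
A request is \emph{pending} from its arrival until it is first fed or included in
an excursion. We ignore any other visit to its location.

\subsection{The Main Procedure}

Let $L:=\lceil\log_2(n^2\Delta)\rceil$. Starting at time $0$, the algorithm calls
$\Phase(L)$ over and over. A call to $\Phase(\ell)$ is a \emph{phase of level
$\ell$}, and its caller is its \emph{parent}. Time passes only in phases of level
$0$, so exactly one phase of each level is running whenever time passes.

\subsection{The Phase Procedures}

\begin{algorithm}[H]
  \caption{$\Phase(0)$}
  let time pass; whenever a pending request lies at a point that is free after
  the current $\sigma$, feed it at once \label{l:free}\;
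  when a pending request reaches its deadline, feed it as a batch of size one and
  \Return \label{l:base}\;
\end{algorithm}

\medskip

\begin{algorithm}[H]
  \caption{$\Phase(\ell)$ for $\ell\ge1$}
  let $r_1,\dots,r_m$ be the pending requests in order of increasing deadline\;
  let $X$ be the current (random) configuration of $\cA$\;
  let $j\in\{0,\dots,m\}$ be largest such that
  $\E[\reach(X,\{r_1,\dots,r_j\})]\le2^\ell/n$ \label{l:budget}\;
  make an excursion to $\{r_1,\dots,r_j\}$ \label{l:excursion}\;
  \lIf{$j<m$}{set an alarm for the deadline of $r_{j+1}$}
  call $\Phase(\ell-1)$ twice in succession, and \Return \label{l:rec}\;
  \BlankLine
  \textbf{if the alarm rings during line~\ref{l:rec}:} abort the running phases of
  lower level, feed the batch $\{r_1,\dots,r_{j+1}\}$, and \Return \label{l:alarm}\;
\end{algorithm}

\medskip

An alarm is discarded when its phase ends. Until then it stays set, even if
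$r_{j+1}$ is served in the meantime. If several phases want to act at the same
deadline, only the one of highest level does so. Since
$\reach\le n\Delta\le2^L/n$, a phase of level $L$ never sets an alarm. So every
phase that feeds a batch has a parent.

The expectation in line~\ref{l:budget} is over all the coins of $\cA$ when run on
the current $\sigma$. It is not conditioned on the outcomes seen so far. By
induction, \emph{the sequence $\sigma$, the pending sets, and the phases are
determined by the input alone}. In particular, the guarantee of $\cA$ applies to
$\sigma$.

The algorithm is feasible. Suppose that $r$ is still pending at its deadline. If
an alarm rings then, it was set for $r$, because deadlines are distinct, and $r$
belongs to the batch that is fed. Otherwise line~\ref{l:base} of $\Phase(0)$
feeds $r$. At most one batch is fed at each deadline, so $\sigma$ is finite.

\section{Analysis for \texorpdfstring{\ksertw}{k-ServerTW}}
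\label{sec:analysis}

From now on $\sigma$ denotes the final sequence. We need two bounds, which we
prove in \S\ref{sec:cost} and \S\ref{sec:opt}.

\begin{lemma}[Movement Cost]
  \label{lem:cost}
  The expected cost of the algorithm is at most
  \[ (4L+1)\big((c+1)\,\opt(\sigma)+a+k\Delta\big)+8Ln\Delta. \]
\end{lemma}

\begin{lemma}[Cost of the Fed Sequence]
  \label{lem:opt}
  $\opt(\sigma)\le(8L+1)\,\OPT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
  By the two lemmas, the expected cost is at most $(4L+1)(8L+1)(c+1)\,\OPT$ plus
  a term that does not depend on the requests, and $L=O(\log(n\Delta))$. The
  algorithm uses no coins other than those of $\cA$.
\end{proof}

\subsection{Paying for the Excursions}
\label{sec:cost}

We measure progress by the deterministic, non-decreasing quantity
\[
  \Phi:=\E[\text{cost of $\cA$ so far}]
  +\frac1n\cdot(\text{number of non-free requests fed so far}).
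\]
By the guarantee of $\cA$ and Lemma~\ref{lem:count}, its final value $\Phi^\star$
satisfies
\begin{equation}
  \label{eq:phi}
  \Phi^\star\le(c+1)\,\opt(\sigma)+a+k\Delta.
\end{equation}

\begin{claim}[Progress]
  \label{cl:progress}
  If a phase of level $\ell$ returns (rather than being aborted or running
  forever), then $\Phi$ increases by at least $2^\ell/n$ during it.
\end{claim}

\begin{proof}
  We use induction on $\ell$. A phase of level $0$ returns by feeding a pending
  request. This request is not free, or line~\ref{l:free} would have fed it
  earlier. So $\Phi$ gains at least $1/n$.

  Let $\ell\ge1$. If the phase returns in line~\ref{l:rec}, then both of its
  subphases returned, and each gained at least $2^{\ell-1}/n$. Otherwise it
  returns in line~\ref{l:alarm}. In that case the servers of $\cA$ begin the
  phase in $X$ and visit all of $r_1,\dots,r_{j+1}$ before it ends. For every
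  outcome of its coins, $\cA$ therefore pays at least
  $\reach(X,\{r_1,\dots,r_{j+1}\})$ during the phase. By the choice of $j$, the
  expectation of this quantity exceeds $2^\ell/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
  Copying $\cA$ costs at most $\Phi^\star$ in expectation. A phase of level $L$
  contains at most $2^{L-\ell}$ phases of level $\ell$, and the excursion of each
  has expected cost at most $4\cdot2^\ell/n$. Summing over $\ell=1,\dots,L$, the
  excursions within one phase of level $L$ cost at most $4L\cdot2^L/n$ in
  expectation.

  All phases of level $L$ except the last one return. By Claim~\ref{cl:progress},
  there are at most $1+n\Phi^\star/2^L$ phases of level $L$. Hence the excursions
  have total expected cost at most $4L(\Phi^\star+2^L/n)$. The lemma follows
  from~\eqref{eq:phi} and $2^L/n\le2n\Delta$.
\end{proof}

\subsection{Bounding the Optimum of the Fed Sequence}
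\label{sec:opt}

\begin{claim}[Batches Are Fresh]
  \label{cl:fresh}
  Suppose that a phase $P$ feeds a batch at time $t$, and that its parent $P'$
  began at time $s$. Then every request $r$ in the batch has
  $[b_r,e_r]\subseteq(s,t]$.
\end{claim}

\begin{proof}
  The batch is fed at the latest deadline of its requests, so $e_r\le t$. The
  time $s$ is either $0$ or a deadline, so $b_r\ne s$. Suppose that $b_r<s$. The
  request $r$ was pending at some moment of $P$, and hence it was pending when
  $P'$ began and was left out of the excursion of $P'$. So $P'$ set an alarm for
  a time no later than $e_r\le t$. This alarm would have aborted $P$ before $P$
  fed the batch, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
  The requests fed in line~\ref{l:free} of $\Phase(0)$ are free, so we may delete
  them without changing $\opt(\sigma)$. What remains is the concatenation of the
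  batches.

  Fix an optimal \ksertw solution $O$, and let $O_t$ be its configuration after
  all its moves at time $t$. We serve the batches by following $O$ with detours.
  When a batch $B$ is fed at time $t$, we visit it in its given order and return
  to $O_t$. By Lemma~\ref{lem:order}, this detour costs at most
  $4\,\reach(O_t,B)$.

  Let $P'$ be the parent of the phase that feeds $B$, and let $s$ be the time at
  which $P'$ began. By Claim~\ref{cl:fresh}, $O$ visits every location of $B$
  during $(s,t]$. Reversing the walks of its servers over this interval gives $k$
  walks from $O_t$ that visit $B$. So $\reach(O_t,B)$ is at most the cost of $O$
  during $(s,t]$, and we charge the detour to $P'$.

  Each phase is charged at most twice, since it has at most two subphases and
  each of them feeds at most one batch. The phases of any one level occupy
  disjoint left-open time intervals, so their charges total at most $8\,\OPT$.
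  Summing over the levels $1,\dots,L$ and adding the cost of $O$ itself completes
  the proof.
\end{proof}

\section{Closing Remarks}
\label{sec:closing}

The fractional result of~\cite[Theorem~1.2]{GKP21} also follows, without extra
servers. Each request is served by a feed or by a step of an excursion, and which
feed or step serves it does not depend on the coins. So the expected server
positions form a fractional algorithm, of no greater cost, that has a full unit
of server at each requested point at some moment of its window. On a
$\lambda$-HST of height $H$ we have $\log\Delta=O(H\log\lambda)$, so the ratio is
polynomial in $H$, $\log\lambda$, and $\log n$.

Other choices of $\cA$ give other bounds. The $(2k-1)$-competitive work function
algorithm~\cite{KP95} yields a deterministic $O(k\log^2(n\Delta))$-competitive
algorithm for \ksertw on every finite metric. A recent preprint~\cite{Ope26}
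announces an $O(\log^2k)$-competitive randomized \kser algorithm for all metrics,
which would remove the factor $\log n$ from Theorem~\ref{thm:main}.

Like the main theorem of~\cite{GKP21}, our result concerns competitiveness only.
We do not bound the time needed to evaluate $\reach$, its expectation, or the
work function. Two questions from~\cite{GKP21} are also not settled here. Can the
dependence on $n$ and $\Delta$ be removed? Does the result extend to general
delay penalties? For the second question, the step that fails is
Lemma~\ref{lem:opt}, since the optimum may pay for delay instead of visiting a
batch.

\end{document}
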